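\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\ct}{\mathbf{Set}[\T]}
\newcommand{\dCoh}{\mathbf{dCoh}_{\kappa}}
\newcommand{\wcGpd}{\mathbf{wcGpd}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Form}{Form}

\title{A Short Proof of First-Order Logical Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
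\maketitle

\begin{abstract}
\noindent Awodey and Forssell extended Stone duality to first-order logic. They represented the classifying topos of a decidable coherent theory by equivariant sheaves on a topological groupoid of models. From this they derived an adjunction between theories and groupoids, which is a duality on Boolean pretoposes.

We give a shorter proof of these results in the same generality. The representation theorem comes from checking that one counit is bijective on stalks. This needs neither the definability of invariant open sets, nor the openness of the groupoid, nor a site for its sheaves. The adjunction comes from reading a functor of two variables in two ways.

\medskip
\noindent\textbf{AMS classification codes:} 03G30; 18B25; 18C10.
\end{abstract}

\tableofcontents

\section*{Introduction}

We give a short proof of the first-order Stone duality of Awodey and Forssell \cite{AF}. In the propositional case, a theory is recovered from its space of models through the continuous maps into $2$. A first-order theory $\T$ has a topological \emph{groupoid} $\GG_\T$ of models, and a formula assigns to each model a set instead of a truth value. These sets form an equivariant sheaf. The representation theorem of \cite{AF} says that for a decidable coherent theory, and so for any Morleyized classical theory, this assignment induces an equivalence
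\begin{equation}\label{eq:rep}
\ct\simeq\Sh(\GG_\T)
\end{equation}
between the classifying topos and the topos of all equivariant sheaves. When theories are regarded as categories $\D$, it leads to an adjunction
\begin{equation}\label{eq:adj}
\Hom(\D,\Form(\HH))\cong\Hom(\HH,\Mod(\D))
\end{equation}
between syntax and semantics, whose counit is an equivalence at pretoposes.

An earlier duality, due to Makkai \cite{Makkai}, uses ultraproducts in place of topology. The equivalence \eqref{eq:rep} descends from the groupoid representations of Joyal and Tierney \cite{JT} and of Butz and Moerdijk \cite{BM}. Its elementary proof in \cite{AF} has four main steps.
\begin{enumerate}
\item The groupoid is open, and hence so are its actions.
\item The orbit of a basic open subset of a definable sheaf is definable without parameters, and hence the functor from formulas to sheaves is full.
\item Suitable local sections extend to maps from definable sheaves, which are continuous by the first step. Hence the definable sheaves generate.
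\item The comparison lemma identifies the two toposes.
\end{enumerate}
Later direct proofs, written for other classes of theories or groupoids, retain the analysis of orbits. Forssell \cite{Forssell} proves fullness and generation for geometric theories, using Moerdijk's site for an open groupoid. Chen \cite{Chen1,Chen2} treats countable infinitary theories, with the definability of invariant open sets as a main ingredient. Wrigley \cite{Wrigley} isolates the second step as \emph{elimination of parameters}, and uses it to characterize all representing open groupoids.

Our proof omits the first, second and fourth steps and shortens the third. The functor $m^*:\ct\to\Sh(\GG_\T)$ has a right adjoint, and it is conservative by the completeness theorem. It therefore suffices to invert the counit, and this can be done one stalk at a time. Existence of the extensions in the third step makes the counit surjective, and their \emph{uniqueness} makes it injective. Continuity of an extension is also immediate: on each sheet of a definable sheaf, it is the given section conjugated by one fixed permutation of the set from which the models are built.

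The two lemmas on sections that remain, Lemmas \ref{lem:support} and \ref{lem:extend}, are in substance the two halves of the generation lemma of \cite{AF}. What we add is the observation that they suffice, together with the shorter proofs. Permutations and finite supports are familiar from the Schanuel topos \cite[III.9]{MM}, from nominal sets \cite{GP}, and from the logic action of descriptive set theory \cite{BK}. Arguing through an adjunction is close in spirit to \cite{BM}, which draws on a connected and locally connected cover of the topos \cite{BM2}; no such cover is needed here. Our treatment of \eqref{eq:adj} follows the usual pattern for a dualizing object \cite{PT}, which Chen \cite{Chen1} also applies in the countable setting.

Section \ref{sec:rep} proves \eqref{eq:rep}. Section \ref{sec:dual} proves \eqref{eq:adj}, the statements about its unit and counit, and the duality for Boolean pretoposes. The groupoids, categories and size hypotheses are those of \cite{AF}, but no result of that paper is used. The textbook facts on which we rely are stated as they arise.

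\section{Topological Representation}\label{sec:rep}

The first three subsections set up the theorem, and the fourth proves it.

\subsection{Theories and Classifying Toposes}\label{sub:theories}

A small coherent category $\C$ carries the \emph{coherent coverage}, in which a sieve covers $A$ if it contains finitely many arrows whose images have union $A$. Write $\Sh(\C)$ for its topos of sheaves. We use the following standard facts \cite[D3.1, D3.3]{Elephant}. The Yoneda embedding $y:\C\to\Sh(\C)$ is full, faithful and coherent. The objects $yA$ generate. They are also \emph{compact}, meaning that every cover by subobjects has a finite subcover. Finally, every coherent functor from $\C$ to a Grothendieck topos extends along $y$, uniquely up to isomorphism, to the inverse image functor of a geometric morphism.

Let $\T$ be a coherent theory over a many-sorted signature $\Sigma$. Assume that $\T$ is \emph{decidable}: each sort has a coherent formula $x\neq x'$ that is provably the complement of equality. Let $\C_\T$ be the syntactic category, whose objects are coherent formulas in context $[\mathbf x\mid\phi]$. Models of $\T$ correspond to coherent functors on $\C_\T$, and the classifying topos is $\ct=\Sh(\C_\T)$.

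Fix an infinite set $S$. An \emph{$S$-model} is a model in which each sort is a subset of $S$. We say that $\T$ has \emph{enough $S$-models} if any family of arrows $u_j:A_j\to A$ of $\C_\T$ that is jointly surjective in every $S$-model has a finite covering subfamily.

\begin{lemma}\label{lem:enough}
If $|S|\geq|\Sigma|$, then $\T$ has enough $S$-models.
\end{lemma}

\begin{proof}
Let $A=[\mathbf x\mid\phi]$, let $\psi_j(\mathbf x)$ define the image of $u_j$, and suppose that no finite subfamily covers. A coherent sequent true in all models is provable \cite[D1.5]{Elephant}, so $\{\phi\}\cup\{\neg\psi_j\}_j$ is finitely satisfiable in models of $\T$. By compactness and downward L\"owenheim--Skolem, it is realized in a model with at most $|S|$ elements. That model is isomorphic to an $S$-model.
\end{proof}

\subsection{Groupoids of Models}\label{sub:groupoids}

A \emph{name} is an element of $S$ labelled with a sort, and $V$ is the set of names. We regard the elements of an $S$-model $M$ as forming a subset $|M|\subseteq V$. An equation such as $f(a)=b$ always includes the assertion that $f(a)$ is defined.

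\begin{definition}\label{def:top}
Let $X$ be the set of $S$-models of $\T$, with the topology generated by the sets
\[
\{M: a\in|M|\},\qquad \{M:\mathbf a\in\rho^M\},\qquad \{M: u^M(\mathbf a)=b\},
\]
where $\rho$ is a relation symbol, $u$ is a function symbol, and $a$, $b$ and the entries of $\mathbf a$ are names. Let $G$ be the set of isomorphisms between $S$-models. Give it the coarsest topology for which the source and target maps $s,t:G\to X$ are continuous and the sets
\[
\langle a\mapsto b\rangle=\{f: f(a)=b\}
\]
are open. Write $\GG_\T$ for the groupoid $G\rightrightarrows X$.
\end{definition}

This is a topological groupoid. Indeed, the preimage of $\langle a\mapsto b\rangle$ is $\langle b\mapsto a\rangle$ under inversion, is $\bigcup_{a'}\langle a'\mapsto b\rangle\times_X\langle a\mapsto a'\rangle$ under composition, and is empty or $\{M:a\in|M|\}$ under $M\mapsto1_M$.

By a \emph{permutation} we mean a sort-preserving bijection $\sigma$ of $V$. Every sort-preserving injection from a finite set of names into $V$ extends to one. Transporting $M$ along $\sigma$ gives a model $\sigma M$ and an isomorphism $\sigma_M:M\to\sigma M$. For fixed $\sigma$,
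\begin{equation}\label{eq:perm}
\text{the maps } M\mapsto\sigma M \text{ and } M\mapsto\sigma_M \text{ are continuous.}
\end{equation}
The first merely permutes the generating open sets of $X$. Under the second, the preimage of $\langle a\mapsto b\rangle$ is $\{M:a\in|M|\}$ if $\sigma(a)=b$, and is empty otherwise.

\subsection{Equivariant Sheaves}\label{sub:sheaves}

An \emph{equivariant sheaf} on a topological groupoid $\HH=(H_1\rightrightarrows H_0)$ is a local homeomorphism $R\to H_0$ with a continuous action $(f,r)\mapsto f\cdot r$ of $H_1$. With the continuous equivariant maps over $H_0$, these form a Grothendieck topos $\Sh(\HH)$ \cite[B3.4.14]{Elephant}, \cite{Moerdijk}. Its finite limits are those of spaces over $H_0$, and its subobjects are the open subsets stable under the action. The stalk functors $R\mapsto R_x$ preserve finite limits and colimits, and jointly reflect isomorphisms. Pullback along a continuous functor $g$ is an inverse image functor $g^*$.

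Give $S$ the discrete topology. For each sort $A$, the set $\{(M,a):a\in A^M\}$ is open in $X\times S$, and isomorphisms act on it by application. The open sets listed in Definition \ref{def:top} ensure that this action is continuous, that relation symbols define open subsets, and that function symbols define continuous maps. We thus have a $\Sigma$-structure in $\Sh(\GG_\T)$ whose stalk at $M$ is $M$. Since coherent formulas are interpreted stalkwise, it is a model of $\T$. The corresponding coherent functor $\sem{-}:\C_\T\to\Sh(\GG_\T)$ sends a formula in $n$ variables to the open subspace
\[
\sem{\mathbf x\mid\phi}=\{(M,\mathbf a): M\models\phi(\mathbf a)\}\subseteq X\times S^n .
\]
These are the \emph{definable sheaves}. Let
\[
m^*:\ct\longrightarrow\Sh(\GG_\T)
\]
be the inverse image functor extending $\sem{-}$, and let $m_*$ be its right adjoint. We identify $m^*yA$ with $\sem A$.

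\subsection{The Representation Theorem}

We let names serve also as variables. A \emph{condition} is a pair $p=(c,\phi)$, where $c$ is a finite set of names and $\phi$ is a coherent formula with free variables in $c$. It determines an object
\[
[p]=\Big[\,c\ \Big|\ \phi\wedge\bigwedge a\neq b\,\Big]
\]
of $\C_\T$, the conjunction being over distinct $a,b\in c$ of the same sort. A point of the associated sheaf $\sem p$ is a pair $(M,i)$, where $i:c\to|M|$ is a sort-preserving \emph{injection} satisfying $\phi$. Writing $\iota$ for the inclusion $c\subseteq V$, put
\begin{align*}
U_p&=\{M\in X:(M,\iota)\in\sem p\},\\
G_p&=\{f\in G: s(f)\in U_p\text{ and }f(a)=a\text{ for all }a\in c\}.
\end{align*}
Then $U_p$ is open, $e_p(M)=(M,\iota)$ is a continuous section of $\sem p$ over $U_p$, and the arrows of $G_p$ have both ends in $U_p$.

For $q=(d,\psi)$, put $p\wedge q=(c\cup d,\phi\wedge\psi)$, so that $U_{p\wedge q}=U_p\cap U_q$ and $G_{p\wedge q}=G_p\cap G_q$. The sets $U_p$ include $X$ and its generating open sets, so they form a basis.

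Let $R$ be an equivariant sheaf on $\GG_\T$. Call a continuous section $v:U_p\to R$ \emph{$p$-invariant} if $f\cdot v(M)=v(N)$ for every $f:M\to N$ in $G_p$.

\begin{lemma}\label{lem:support}
Every element of $R_M$ is $v(M)$ for some condition $p$ with $M\in U_p$ and some $p$-invariant section $v$.
\end{lemma}

\begin{proof}
Take a continuous section $v:O\to R$ through the element, with $O$ open. Since $v(O)$ is open and the action is continuous,
\[
W=\{f\in s^{-1}(O): f\cdot v(s(f))\in v(O)\}
\]
is an open neighborhood of $1_M$.

Every neighborhood of $1_M$ contains some $G_p$ with $M\in U_p$. It suffices to check this on a subbasis. The sets $s^{-1}(U_p)$ and $t^{-1}(U_p)$ contain $G_p$. If $1_M\in\langle a\mapsto b\rangle$, then $a=b$ and this set is $G_{(\{a\},\top)}$.

Choose such a $G_p\subseteq W$. Looking at identity arrows gives $U_p\subseteq O$, and $v|_{U_p}$ is $p$-invariant by the definition of $W$.
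\end{proof}

\begin{lemma}\label{lem:extend}
The map $h\mapsto h\circ e_p$ is a bijection from morphisms $\sem p\to R$ to $p$-invariant sections of $R$.
\end{lemma}

\begin{proof}
The section $e_p$ is $p$-invariant, hence so is $h\circ e_p$. For $(N,i)\in\sem p$, extend $i$ to a permutation $\sigma$. Then
\begin{equation}\label{eq:sheet}
(N,i)=\sigma_M\cdot e_p(M),\qquad\text{where }M=\sigma^{-1}N\in U_p .
\end{equation}
So, given a $p$-invariant $v$, the only possible $h$ with $h\circ e_p=v$ is
\[
h(f\cdot e_p(M))=f\cdot v(M).
\]
This is well defined: if $f\cdot e_p(M)=f'\cdot e_p(M')$, then $f'^{-1}f\in G_p$, whence $f\cdot v(M)=f'\cdot v(M')$. It is equivariant by construction. On the open subset of $\sem p$ where $i$ has a given value, a single $\sigma$ serves in \eqref{eq:sheet}. There $h(N,i)=\sigma_{\sigma^{-1}N}\cdot v(\sigma^{-1}N)$, which is continuous in $N$ by \eqref{eq:perm}.
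\end{proof}

\begin{proposition}\label{prop:counit}
The counit $\xi:m^*m_*R\to R$ is an isomorphism.
\end{proposition}

\begin{proof}
A morphism $h:\sem A\to R$ has a transpose $yA\to m_*R$. Let $\bar h:\sem A\to m^*m_*R$ be the result of applying $m^*$ to it. For every arrow $u$ of $\C_\T$ into $A$ we have
\begin{equation}\label{eq:bar}
\xi\circ\bar h=h,\qquad \overline{h\circ\sem u}=\bar h\circ\sem u .
\end{equation}
The maps $\bar h$ are jointly surjective, because the representables generate and $m^*$ preserves epimorphic families. Moreover, each point $(M,\mathbf a)$ of $\sem{\mathbf x\mid\phi}$ has the form $\sem u(e_p(M))$: take for $p$ the entries of $\mathbf a$ with the formula $\phi(\mathbf a)$, and for $u$ the substitution $\mathbf x:=\mathbf a$. So every element of the stalk of $m^*m_*R$ at $M$ has the form $\bar h(e_p(M))$, with $M\in U_p$ and $h:\sem p\to R$, and on this stalk $\xi$ is
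\[
\bar h(e_p(M))\longmapsto h(e_p(M)).
\]
This map is surjective by Lemmas \ref{lem:support} and \ref{lem:extend}.

For injectivity, suppose that $h(e_p(M))=k(e_q(M))$. The sections $h\circ e_p$ and $k\circ e_q$ then agree on a basic neighborhood $U_r$ of $M$, and we may take $r$ of the form $p\wedge q\wedge r'$. Forgetting variables gives arrows $u:[r]\to[p]$ and $w:[r]\to[q]$, which carry $e_r$ to the restrictions of $e_p$ and $e_q$. Thus $h\circ\sem u$ and $k\circ\sem w$ agree on $e_r$, and so they are equal by Lemma \ref{lem:extend}. By \eqref{eq:bar}, $\bar h\circ\sem u=\bar k\circ\sem w$. Evaluating at $e_r(M)$ gives $\bar h(e_p(M))=\bar k(e_q(M))$.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $\T$ be a decidable coherent theory with enough $S$-models, as is the case when $|S|\geq|\Sigma|$. Then $m^*$ is an equivalence
\[
\ct\simeq\Sh(\GG_\T),
\]
which sends each representable $yA$ to the definable sheaf $\sem A$.
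\end{theorem}

\begin{proof}
We first check that $m^*$ keeps a proper subsheaf $F'\subsetneq F$ proper. Pulling back along an element $yA\to F$ not in $F'$, we may assume that $F=yA$. Then $F'$ is a sieve on $A$, and it does not cover, since it is a proper subsheaf. Now $m^*F'$ is the union of the images of the maps $\sem u$ for $u$ in this sieve. As there are enough $S$-models, that union is not all of $\sem A$.

It follows that $m^*$ reflects isomorphisms: apply the preceding paragraph to the image of a morphism and to the diagonal in its kernel pair. By Proposition \ref{prop:counit} and the triangle identity, $m^*$ inverts the unit of $m^*\dashv m_*$. So the unit is invertible, as well as the counit.
\end{proof}

\section{Duality}\label{sec:dual}

As in \cite{AF}, fix an infinite regular cardinal $\kappa$ and take $S=H(\kappa)$, the set of sets hereditarily of size less than $\kappa$. We use only that $S$ is infinite and closed under ordered pairs. Let $\Sets_\kappa$ be the coherent category of subsets of $S$ and all functions between them.

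\subsection{Weakly Coherent Groupoids}

\begin{definition}
A topological groupoid $\HH$ is \emph{weakly coherent} if its source and target maps are open, $\Sh(\HH)$ is generated by compact objects, and finite products of compact objects of $\Sh(\HH)$ are compact. The category $\wcGpd$ consists of these groupoids and the \emph{compact} continuous functors, that is, those $g$ for which $g^*$ preserves compact objects.
\end{definition}

Awodey and Forssell also express the condition on $\Sh(\HH)$ in terms of open subgroupoids. We shall not need that form.

An object covered by finitely many compact objects is compact. Conversely, a compact object is covered by finitely many members of any generating family. Hence:
\begin{itemize}
\item[$(*)$] If an inverse image functor sends a generating family to compact objects, then it preserves compact objects.
\end{itemize}

\begin{lemma}\label{lem:wc}
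For $\T$ as in Theorem \ref{thm:rep}, the groupoid $\GG_\T$ is weakly coherent.
\end{lemma}

\begin{proof}
By the theorem, the definable sheaves are compact generators. They are closed under finite products, so a finite product of compact objects is covered by finitely many of them and is compact.

For openness, let $f:M\to N$ lie in a basic open set
\[
W=s^{-1}(U_p)\cap t^{-1}(U_q)\cap\bigcap_{j=1}^n\langle a_j\mapsto b_j\rangle .
\]
Choose a permutation $\sigma$ that agrees with $f$ on the $a_j$ and on the preimages of the names of $q$. Then $\sigma_M\in W$. Thus $s(W)=\bigcup_\sigma\{M:\sigma_M\in W\}$, which is open by \eqref{eq:perm}. By inversion, $t$ is open too.
\end{proof}

\subsection{The Semantical Functor $\Mod$}

A coherent category is \emph{decidable} if its diagonals are complemented. It has \emph{enough $\kappa$-small models} if every family of arrows into an object that is made jointly surjective by all coherent functors to $\Sets_\kappa$ has a finite covering subfamily. Let $\dCoh$ be the category of small decidable coherent categories with this property, and coherent functors.

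For $\D$ in $\dCoh$, let $\T_\D$ be its internal theory. This has a sort for each object, a unary function symbol for each arrow, and as axioms the coherent sequents true in $\D$. It is standard that the models of $\T_\D$ are the coherent functors on $\D$, and that $A\mapsto[x{:}A\mid\top]$ is an equivalence $\D\simeq\C_{\T_\D}$ \cite{MR}, \cite[D1]{Elephant}. So $\T_\D$ is decidable and has enough $S$-models. Put
\[
\Mod(\D)=\GG_{\T_\D},
\]
the groupoid of coherent functors $\D\to\Sets_\kappa$ and natural isomorphisms.

In \cite{AF} the space of objects is given the subbasis
\[
\{M:\exists a\in M(A)\ \ M(u_1)(a)=b_1,\ \dots,\ M(u_n)(a)=b_n\},
\]
for finite families $u_j:A\to B_j$. This yields the same topology. Each such set is a union of finite intersections of our generating sets, and the families $(1_A)$ and $(1_A,u)$ give those sets back. Theorem \ref{thm:rep} and Lemma \ref{lem:wc} now read as follows.

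\begin{corollary}\label{cor:rep}
The groupoid $\Mod(\D)$ is weakly coherent, and the functor $A\mapsto\sem A=\{(M,a):a\in M(A)\}$ induces an equivalence $\Sh(\D)\simeq\Sh(\Mod(\D))$.
\end{corollary}

For a coherent functor $F:\D\to\E$, let $\Mod(F)$ be precomposition with $F$. It is continuous, since it pulls generating open sets back to generating open sets. It is compact by $(*)$, since it pulls $\sem A$ back to $\sem{FA}$. This defines $\Mod:\dCoh^{\mathrm{op}}\to\wcGpd$.

\subsection{The Syntactical Functor $\Form$}

Let $\HH$ be weakly coherent. An \emph{$S$-sheaf} on $\HH$ is an equivariant sheaf whose total space is an open subspace of $H_0\times S$, with the first projection. Since $S$ is discrete, an $S$-sheaf is the same thing as a functor $P:\HH\to\Sets_\kappa$ for which all the sets
\begin{equation}\label{eq:obj}
\{x\in H_0:a\in P(x)\},\qquad\{f\in H_1:P(f)(a)=b\}
\end{equation}
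are open. Likewise, a morphism of $S$-sheaves is a natural transformation $\alpha$ for which all the sets
\begin{equation}\label{eq:arr}
\{x\in H_0:\alpha_x(a)=b\}
\end{equation}
are open. We take the pullback of $P$ along a continuous functor $g$ to be $P\circ g$.

\begin{definition}
A \emph{formal sheaf} is a compact $S$-sheaf. The full subcategory of $\Sh(\HH)$ on the formal sheaves is $\Form(\HH)$.
\end{definition}

\begin{lemma}\label{lem:form}
The category $\Form(\HH)$ belongs to $\dCoh$, and its inclusion in $\Sh(\HH)$ is coherent. A functor from a coherent category to $\Form(\HH)$ is coherent if and only if its composite with every stalk functor is coherent.
\end{lemma}

\begin{proof}
A constant singleton is an $S$-sheaf. So is the pointwise product of two $S$-sheaves, since $S$ is closed under pairs. By weak coherence, formal sheaves are therefore closed under finite products.

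A subobject of an $S$-sheaf is an open stable subset, so it is formal as soon as it is compact. This gives closure under images, finite unions and complemented subobjects. The diagonal of $P$ has the open stable complement $\{(x,(a,b))\in P\times P:a\neq b\}$. Equalizers of maps into $P$ are thus complemented, and so formal. Hence $\Form(\HH)$ is a small decidable coherent category with coherent inclusion.

The stalk functors $\Form(\HH)\to\Sets_\kappa$ are then coherent and jointly reflect isomorphisms, which gives the last assertion. They also provide enough $\kappa$-small models, since a stalkwise surjective family into a compact sheaf has a finite covering subfamily.
\end{proof}

Pullback along a compact functor preserves formal sheaves, and is coherent by the lemma. So we have a functor $\Form:\wcGpd\to\dCoh^{\mathrm{op}}$.

In \cite{AF}, formal sheaves are defined through a dualizing object, and we check that the definitions agree. Let $\mathbb S$ be the groupoid of $S$-models of the theory of one sort with an inequality predicate. It consists of the subsets of $S$ and their bijections. The sets \eqref{eq:obj} are open exactly when $P$ is a continuous functor $\HH\to\mathbb S$, and the corresponding sheaf is then $P^*\sem{x\mid\top}$.

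\begin{lemma}
An $S$-sheaf $P$ is formal if and only if $P:\HH\to\mathbb S$ is a morphism of $\wcGpd$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:rep}, the definable sheaves on $\mathbb S$ are compact generators. If the functor $P$ is compact, then so is the sheaf $P^*\sem{x\mid\top}$. Conversely, let $P$ be formal. Then $P^*\sem{\mathbf x\mid\phi}$ is the interpretation in $P$ of a coherent formula in $=$ and $\neq$, so it is compact by Lemma \ref{lem:form}. Now apply $(*)$.
\end{proof}

\subsection{The Syntax-Semantics Adjunction}

\begin{lemma}\label{lem:curry}
The equation $F(A)(x)=g(x)(A)$, read on objects and arrows, defines a natural bijection between coherent functors $F:\D\to\Form(\HH)$ and morphisms $g:\HH\to\Mod(\D)$ of $\wcGpd$.
\end{lemma}

\begin{proof}
We show that each amounts to a functor $B:\D\times\HH\to\Sets_\kappa$ such that:
\begin{enumerate}
\item[(a)] each $B(-,x)$ is coherent;
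\item[(b)] the sets \eqref{eq:obj} are open for each $P=B(A,-)$, and the sets \eqref{eq:arr} are open for each $\alpha=B(u,-)$;
\item[(c)] each of the resulting $S$-sheaves $B(A,-)$ is compact.
\end{enumerate}
Put $F(A)=B(A,-)$. Then (b) and (c) say that $F$ is a functor into $\Form(\HH)$, and (a) says that it is coherent, by Lemma \ref{lem:form}.

Put instead $g(x)=B(-,x)$. Then (a) says that $g$ is a functor into $\Mod(\D)$. The sets in (b) are the preimages under $g$ of the sets listed in Definition \ref{def:top}, so (b) says that $g$ is continuous. Finally $g^*\sem A=B(A,-)$, so (c) says that $g$ is compact, by Corollary \ref{cor:rep} and $(*)$.

The bijection is natural because both $\Mod$ and $\Form$ act on morphisms by precomposition.
\end{proof}

A morphism of coherent categories or of groupoids is a \emph{Morita equivalence} if it induces an equivalence of sheaf toposes. We use the comparison lemma in the following form \cite[C2.2]{Elephant}, \cite[Appendix, \S4]{MM}: if a small full subcategory generates a Grothendieck topos, then $R\mapsto\Hom(-,R)$ is an equivalence from the topos to the sheaves on that subcategory for the coverage by epimorphic families.

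\begin{theorem}\label{thm:adj}
The functor $\Form:\wcGpd\to\dCoh^{\mathrm{op}}$ is left adjoint to $\Mod$. Moreover:
\begin{enumerate}
\item The counit $\epsilon_\D:\D\to\Form(\Mod(\D))$ is a Morita equivalence.
\item The unit $\eta_\HH:\HH\to\Mod(\Form(\HH))$ is a Morita equivalence whenever the formal sheaves generate $\Sh(\HH)$, and in particular when $\HH=\Mod(\D)$.
\item If $\D$ is a pretopos, then $\epsilon_\D$ is an equivalence of categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:curry} gives the adjunction, with $\epsilon_\D(A)=\sem A$ and $\eta_\HH^*\sem P=P$.

Let $j_\HH^*:\Sh(\Form(\HH))\to\Sh(\HH)$ extend the inclusion. Since formal sheaves are compact, the epimorphic families among them give the coherent coverage. So $j_\HH^*$ is an equivalence whenever they generate, as they do for $\HH=\Mod(\D)$.

For (1), the functor induced by $\epsilon_\D$, followed by $j^*_{\Mod(\D)}$, is the equivalence of Corollary \ref{cor:rep}. For (2), the equivalence of that corollary for $\Form(\HH)$, followed by $\eta_\HH^*$, is $j_\HH^*$. Both identities hold up to isomorphism because they hold on representables. In each case two of the three functors are equivalences, and so is the third.

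For (3), $\epsilon_\D$ is full and faithful by Corollary \ref{cor:rep}. A formal sheaf $P$ is covered by finitely many definable sheaves. Taking a coproduct in $\D$, we obtain an epimorphism $\sem A\to P$. Its kernel pair $K\subseteq\sem{A\times A}$ is compact by Lemma \ref{lem:form}, so $K$ is in turn the image of some map $\sem{A'}\to\sem{A\times A}$. By fullness, $K=\sem E$ for a subobject $E$ of $A\times A$. This is an equivalence relation, since $\epsilon_\D$ is full, faithful and coherent. Now $\sem A\to\sem{A/E}$ and $\sem A\to P$ are epimorphisms with the same kernel pair, so $P\cong\sem{A/E}$.
\end{proof}

\subsection{Stone Duality for Classical Theories}

Classical first-order theories are represented by the full subcategory $\mathbf{BPTop}_\kappa$ of Boolean pretoposes in $\dCoh$. Let $\mathbf{StoneGpd}$ be the full subcategory of $\wcGpd$ on their groupoids of models. As 2-cells between morphisms of groupoids we take the natural transformations whose components depend continuously on the object. These are all invertible, and accordingly the 2-cells between coherent functors are the natural isomorphisms.

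\begin{theorem}
The adjunction restricts to a biequivalence
\[
\mathbf{BPTop}_\kappa^{\mathrm{op}}\simeq\mathbf{StoneGpd},
\]
whose unit and counit components are equivalences.
\end{theorem}

\begin{proof}
The bijection of Lemma \ref{lem:curry} extends to 2-cells. On either side, a 2-cell is a natural isomorphism $\theta:B\to B'$ for which all the sets $\{x:\theta_{A,x}(a)=b\}$ are open. Precomposition therefore makes $\Mod$ a 2-functor, acting on hom-groupoids by
\[
\Hom(\D,\E)\xrightarrow{\ \epsilon_\E\circ-\ }\Hom(\D,\Form(\Mod(\E)))\cong\Hom(\Mod(\E),\Mod(\D)).
\]
If $\E$ is a Boolean pretopos, this is an equivalence by Theorem \ref{thm:adj}(3). Since $\Mod$ is surjective onto the objects of $\mathbf{StoneGpd}$, it is a biequivalence.

Also $\Form(\Mod(\E))\simeq\E$ is a Boolean pretopos, so the adjunction restricts. Since $\epsilon_\E$ is an equivalence, so is $\Mod(\epsilon_\E)$. The triangle identity $\Mod(\epsilon_\E)\circ\eta_{\Mod(\E)}=1$ then shows that $\eta_{\Mod(\E)}$ is an equivalence.
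\end{proof}

\subsection{Future Work}

Decidability enters Section \ref{sec:rep} only in the definition of $[p]$, where it makes assignments injective and so extendable to permutations. Forssell's representation of geometric theories with enough models \cite{Forssell} avoids decidability by using quotients of subsets of $S$. It is natural to try the present argument there, with surjections $S\to S$ in place of permutations. We have not carried this out.

\begin{thebibliography}{99}

\bibitem{AF} S.~Awodey and H.~Forssell, ``First-order logical duality,'' \emph{Ann. Pure Appl. Logic} 164 (2013), 319--348. arXiv:1008.3145.

\bibitem{Makkai} M.~Makkai, ``Stone duality for first order logic,'' \emph{Adv. Math.} 65 (1987), 97--170.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{An Extension of the Galois Theory of Grothendieck}, Mem. Amer. Math. Soc. 309, 1984.

\bibitem{BM} C.~Butz and I.~Moerdijk, ``Representing topoi by topological groupoids,'' \emph{J. Pure Appl. Algebra} 130 (1998), 223--235.

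\bibitem{Forssell} H.~Forssell, ``Topological representation of geometric theories,'' \emph{Math. Log. Q.} 58 (2012). arXiv:1109.0699.

\bibitem{Chen1} R.~Chen, ``Borel functors, interpretations, and strong conceptual completeness for $\mathcal L_{\omega_1\omega}$,'' \emph{Trans. Amer. Math. Soc.} 372 (2019). arXiv:1710.02246.

\bibitem{Chen2} R.~Chen, ``\'Etale structures and the Joyal--Tierney representation theorem in countable model theory,'' arXiv:2310.11539.

\bibitem{Wrigley} J.~L.~Wrigley, ``On topological groupoids that represent theories,'' arXiv:2306.16331.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{GP} M.~J.~Gabbay and A.~M.~Pitts, ``A new approach to abstract syntax with variable binding,'' \emph{Formal Aspects Comput.} 13 (2002), 341--363.

\bibitem{BK} H.~Becker and A.~S.~Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, Cambridge University Press, 1996.

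\bibitem{BM2} C.~Butz and I.~Moerdijk, ``Topological representation of sheaf cohomology of sites,'' \emph{Compositio Math.} 118 (1999), 217--233.

\bibitem{PT} H.-E.~Porst and W.~Tholen, ``Concrete dualities,'' in \emph{Category Theory at Work}, Heldermann, 1991, 111--136.

\bibitem{Elephant} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{Moerdijk} I.~Moerdijk, ``The classifying topos of a continuous groupoid. I,'' \emph{Trans. Amer. Math. Soc.} 310 (1988), 629--668.

\bibitem{MR} M.~Makkai and G.~E.~Reyes, \emph{First Order Categorical Logic}, Lecture Notes in Math. 611, Springer, 1977.

\end{thebibliography}
\end{document}
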